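\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newcommand{\la}{\lambda}

\title{Path expansions and a sharp form of Askey's positivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the linearization coefficients of orthogonal polynomials as sums over lattice paths whose weights can stay non-negative when the off-diagonal recurrence coefficients decrease. As a corollary we find the exact rate, $\sqrt{\log n}$, at which an increase of the diagonal coefficients compensates for such a decrease.
\end{abstract}

\maketitle

\section{Introduction}

Let $p_n(x)$ be the monic orthogonal polynomials with recurrence
\begin{equation}
p_{n+1}(x)=(x-b_n)p_n(x)-\la_np_{n-1}(x),\qquad \la_n=a_n^2,\quad a_n>0,
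\end{equation}
and write
$$p_k(x)p_m(x)=\sum_n c_{km}^n\,p_n(x).$$
Askey \cite{A} proved that $c_{km}^n\ge0$ when $b_n$ and $\la_n$ are nondecreasing. Szwarc \cite{S1} replaced the second hypothesis by conditions on a factorization of $\la_n$, and de M\'edicis and Stanton \cite{MS} derived both theorems from path expansions. M\l otkowski and Szwarc \cite{MlS} gave a chain sequence criterion, for $\la_n$ small compared with the gaps between the $b_n$. Szwarc \cite{S2,S3} characterized positivity through auxiliary boundary value problems, and Polzer \cite{P} has a criterion for finite systems.

We ask how fast $a_n$ may decrease. Put $\Delta_n=b_n-b_{n-1}$, and consider the condition
\begin{equation}\label{cond}
\Delta_n\ge0,\qquad C_n(a_n-a_{n+1})\le\min(\Delta_n,\Delta_{n+1})\qquad(n\ge1).
\end{equation}
Askey's hypothesis is the case $C_n=\infty$. One would hope that a constant $C_n$ is enough. Indeed, the Askey--Gasper inequality \cite{AG}, in Weinstein's form \cite{W}, says that the Chebyshev polynomial $U_k(1-s+s\cos\phi)$ has non-negative cosine coefficients for $0\le s\le1$. This is such a linear trade-off for two recurrences with constant coefficients.

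We show that no constant is enough, and we find what is. Let $C(N)$ be the infimum of the constants $C$ for which \eqref{cond}, with every $C_n=C$, forces $c_{km}^n\ge0$ whenever $\min(k,m,n)\le N$. By Theorems 2 and 3 there is an absolute constant $K$ such that, for large $N$,
\begin{equation}
\sqrt{\log N-K}\le C(N)\le\sqrt{\log N}+K.
\end{equation}
For all degrees at once, $C_n=K_\epsilon+(1+\epsilon)\sqrt{\log n}$ suffices, and $1+\epsilon$ cannot be replaced by $1-\epsilon$. These criteria are sharp among conditions of the form \eqref{cond}. They are not necessary conditions, and we do not recover Gasper's full range \cite{G} for the Jacobi polynomials.

The method is to pay for the negative weights in the expansions of \cite{MS} with pairs of horizontal edges. The smallest example is
\begin{equation}\label{ex}
c_{22}^2=\la_3+(\la_2-\la_1)+(b_2-b_0)(b_2-b_1),
\end{equation}
where the last term can absorb the middle one. Theorem 1 does this with adjacent edges. It contains the weights of \cite[Theorem 2]{MS}, and it gives a common extension of the criteria of \cite{A} and \cite{MlS}. Theorem 2 uses edges that are arbitrarily far apart.

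\section{The theorems}

We use the path model of \cite{MS}, which rests on Viennot's theory \cite{V}. Let $L$ be the functional of the $p_n$, with $L(1)=1$. Since $L(p_kp_mp_n)=\la_1\cdots\la_n\,c_{km}^n$, we may permute $k,m,n$ when deciding the sign. Let $p_n'$ be a second monic family, with coefficients $b_n',\la_n'$. Choose positive numbers with $\la_{j+1}=\gamma_j\alpha_{j+1}$.

A \emph{path} has edges $U=(1,1)$, $D=(1,-1)$, $H=(1,0)$ and $H_2=(2,0)$, and lies in $\Omega=\{(i,j):0\le i\le j\}$. The edges starting at $P=(i,j)$ have weights
\begin{equation}
T_U(P)=\gamma_j,\quad T_D(P)=\alpha_j,\quad T_H(P)=b_j-b_i',\quad T_{H_2}(P)=-\la_{i+1}'.
\end{equation}
Let $G(P,Q)$ be the sum, over all paths from $P$ to $Q$, of the product of the edge weights. Put $r_j=p_j/(\gamma_0\cdots\gamma_{j-1})$, so that $xr_j=\gamma_jr_{j+1}+b_jr_j+\alpha_jr_{j-1}$. On $\Omega$, the coefficient of $r_j$ in $p_i'r_m$ satisfies the recurrence obtained by removing the last edge of a path from $(0,m)$ to $(i,j)$. Hence
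\begin{equation}\label{LG}
L(p_k'p_mp_n)=\gamma_0\cdots\gamma_{m-1}\,\alpha_1\cdots\alpha_n\,G\bigl((0,m),(k,n)\bigr)\qquad(k\le n).
\end{equation}

Write $\bar U=D$, $\bar D=U$, $\bar H=H$. Choose any numbers $\rho_E(P)$ for $E\in\{U,D,H\}$, and put
$$\sigma(P)=T_{H_2}(P)+\sum_{E\in\{U,D,H\}}T_E(P)\,\rho_{\bar E}(P+E).$$
Give an edge starting at $P$ the new weight
\begin{equation}\label{wt}
\begin{cases}
T_E(P)-\rho_E(P)&\text{for $E\ne H_2$ preceded by $\bar E$,}\\
T_E(P)&\text{for any other $E\ne H_2$,}\\
\sigma(P)-\rho_{\bar E}(P)\rho_E(P+\bar E)&\text{for $H_2$ preceded by $E\ne H_2$,}\\
\sigma(P)&\text{for any other $H_2$.}
\end{cases}
\end{equation}

\begin{theorem}
For every choice of $\rho$, $G(P,Q)$ is the generating function of the paths from $P$ to $Q$ with the weights \eqref{wt}.
\end{theorem}

For example, let $\la_{i+1}'=\gamma_i'\alpha_{i+1}'$, $\rho_U(i,j)=\rho_D(i,j)=\alpha_i'$ and $\rho_H=0$. Then \eqref{wt} is the weight in \cite[Theorem 2]{MS}, which gives Szwarc's criterion.

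\begin{proof}
Fix $Q$ and write $G(P)=G(P,Q)$, with $G=0$ off $\Omega$. For $E\ne H_2$ put $G_E(P)=G(P)-\rho_{\bar E}(P)G(P+\bar E)$, and put $G_{H_2}=G$. All four functions equal $1$ at $Q$. For $P\ne Q$, expand $G(P)$ by its first edge inside $G_E(P)$, and substitute
$$G(P+E')=G_{E'}(P+E')+\rho_{\bar E'}(P+E')\,G(P+H_2)\qquad(E'\ne H_2).$$
The result is a linear combination of the four numbers $G_{E'}(P+E')$. The coefficient of each is the weight \eqref{wt} of $E'$ preceded by $E$. Now iterate, starting from $G_{H_2}(P)$.
\end{proof}

\begin{corollary}
Let $b_n$ be nondecreasing. Suppose that for each $j$ there are $g_0,\dots,g_{j-1}\in[0,1]$ with
$$\la_i-\la_j\le(1-g_{i-1})g_i\,(b_j-b_{i-1})(b_j-b_i)\qquad(1\le i<j).$$
Then all $c_{km}^n\ge0$. In particular this holds if $4(\la_n-\la_{n+1})\le\Delta_n\Delta_{n+1}$ for all $n$, and here $4$ cannot be lowered.
\end{corollary}

Replacing the right side by $0$ gives the criterion of \cite{A}. Deleting $\la_j$ gives the chain sequence criterion of \cite{MlS}.

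\begin{proof}
Take $p'=p$, $\gamma_j=1$, $\rho_U=1$, $\rho_D=0$ and $\rho_H(i,j)=g_i(b_j-b_i)$. The smallest weight of an $H_2$ edge starting at $(i,j)$ is
$$\la_j-\la_{i+1}+(1-g_i)g_{i+1}(b_j-b_i)(b_j-b_{i+1})\ge0,$$
and the other weights are clearly non-negative. For the special case take $g_i=\frac12$, and use $\sum_{n=i}^{j-1}\Delta_n\Delta_{n+1}\le(b_j-b_{i-1})(b_j-b_i)$.

For sharpness let $b_n=-q^n$ and $\la_n=cq^{2n-1}$, with $0<q<1$ and $c>\frac14$. Then $\la_n-\la_{n+1}=c\frac{1+q}{1-q}\Delta_n\Delta_{n+1}$. The numbers $y_k=q^{-k(k-1)/2}p_k(0)$ satisfy $y_{k+1}=y_k-cy_{k-1}$, so some $p_k(0)$ is negative. By \eqref{LG}, $c_{kn}^n\to p_k(0)$ as $n\to\infty$. Finally take $q$ near $0$ and $c$ near $\frac14$.
\end{proof}

For \eqref{cond} we need longer edges. Fix $1\le N\le\infty$ and let $\Omega_N=\{(i,j)\in\Omega:i\le N\}$. Regard $T$ as a matrix indexed by $\Omega_N$, with $T(P,P+E)=T_E(P)$, so that $G=(I-T)^{-1}$. Let $F$ be a matrix with $F(P,P)=1$, and with $F(P,Q)=0$ unless there is a path from $P$ to $Q$. Put $W=I-F+FT$. Then $W(P,P)=0$ and $F=(I-W)G$, so
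\begin{equation}\label{long}
G(P,Q)=\sum_{r\ge0}\ \sum_{P=P_0,P_1,\dots,P_r}W(P_0,P_1)\cdots W(P_{r-1},P_r)\,F(P_r,Q),
\end{equation}
a finite sum. This is the classical parametrix expansion, and $F$ plays the part of the auxiliary functions in \cite{S2,S3}. The new point is the choice of $F$.

Call $F$ \emph{admissible} if $F\ge0$ and $W\ge0$. An admissible $F$ remains admissible when entries of $T$ are increased. Changing the factorization of $\la_j$ only conjugates these matrices by a positive diagonal matrix.

\begin{theorem}
There is an absolute constant $K$ with the following property. Let $0<\theta\le1/K$, and let $C_n$ be nondecreasing, with
\begin{equation}\label{Cn}
C_1\ge1/\theta,\qquad \log\min(n,N)\le(1-K\theta)\,C_n^2\quad(n\ge1).
\end{equation}
Suppose that \eqref{cond} holds, and that $b_i'\le b_i$ and $\la_i'\le\la_i$ for all $i$. Then the matrix $F$ constructed below is admissible. Thus every term of \eqref{long} is non-negative, and $L(p_k'p_mp_n)\ge0$ for $k\le\min(n,N)$.
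\end{theorem}

\begin{proof}
We take $K$ large, so $\theta$ is small. The case $p'=p$ has the smallest $T$, so assume $p'=p$.

\emph{Step 1: reduction to nonincreasing $a_n$.} Put $\tilde a_1=a_1$ and $\tilde a_{n+1}=\tilde a_n\min(1,a_{n+1}/a_n)$. Put $\mu_n=a_n/\tilde a_n$ and $\tilde b_n-\tilde b_{n-1}=\Delta_n/\mu_n$. The sequence $\mu_n$ is nondecreasing, and $\mu_{n+1}=\mu_n$ whenever $a_{n+1}<a_n$. Hence $\tilde a_n,\tilde b_n$ satisfy \eqref{cond}. With the factorization $\gamma_j=a_{j+1}$, $\alpha_j=a_j$, and its analogue for $\tilde a_j$, every edge in $\Omega$ satisfies
$$T\bigl((i,j),(i',j')\bigr)\ge\mu_{i+1}\cdots\mu_{i'}\,\tilde T\bigl((i,j),(i',j')\bigr).$$
So an admissible $\tilde F$, multiplied by the same factors, is an admissible $F$.

From now on $e_n=a_n-a_{n+1}\ge0$, $\gamma_j=1$ and $\alpha_j=\la_j$. For $1\le i<j$, \eqref{cond} gives
\begin{equation}\label{gap}
b_j-b_i\ge\sum_{n=i+1}^j\frac{C_{n-1}e_{n-1}+C_ne_n}{2}\ge\frac{C_i}{2}(a_i-a_{j+1}).
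\end{equation}

\emph{Step 2: the easy rows.} We define the row of $P=(i,j)$ by induction on $j-i$. We also arrange that $F(P,P+H)\le a_{i+1}$. Let $\delta_P$ be the unit row vector at $P$.

If $j\le i+1$, take $F(P,\cdot)=\delta_P$. Then $W(P,\cdot)=T(P,\cdot)\ge0$, because $P+H_2\notin\Omega$.

If $j\ge i+2$ and $b_j-b_{i+1}\ge2a_{i+1}$, take $F(P,\cdot)=\delta_P+a_{i+1}F(P+H,\cdot)$. Then
$$W(P,\cdot)=T(P,\cdot)-a_{i+1}\delta_{P+H}+a_{i+1}W(P+H,\cdot).$$
This is non-negative, since $b_j-b_i\ge a_{i+1}$ and
$$W(P+H,P+H_2)\ge b_j-b_{i+1}-a_{i+2}\ge a_{i+1}.$$

\emph{Step 3: the inequalities for the other rows.} The hypotheses survive a shift of all indices by $i$ and a rescaling of $x$. So assume $P=(0,m)$, $m\ge2$, $a_1=1$ and $b_m-b_1<2$. By \eqref{gap}, $a_{m+1}\ge1-4\theta$. Thus $\ell_\eta=\la_{m-\eta+1}$ satisfies $1\le1/\ell_\eta\le1+9\theta$ for $1\le\eta\le m$.

Use coordinates $\xi,\eta$ with
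$$i=\xi+\eta-1,\qquad j=m+\xi-\eta.$$
The points accessible from $P$ are the points $(i+1,j)$ with $\xi,\eta\ge0$, and the points $(i,j)$ with $\xi,\eta\ge1$. Set
$$F\bigl(P,(i+1,j)\bigr)=\ell_1\cdots\ell_\eta\,u(\xi,\eta),\qquad F\bigl(P,(i,j)\bigr)=\ell_1\cdots\ell_\eta\,v(\xi,\eta),$$
where $u=1$ and $v=0$ if $\xi\eta=0$. Then $W(P,(i+1,j))=0$ if $\xi\eta=0$.

Write $\nabla u(\xi,\eta)=u(\xi,\eta)-u(\xi-1,\eta)$ and $\kappa=\la_{j+1}/\ell_\eta$. Write $u_*,v_*$ for the values at $(\xi-1,\eta-1)$. For $\xi,\eta\ge1$ the condition $W\ge0$ reads
\begin{align}
\nabla u(\xi,\eta)&\le\kappa\nabla u(\xi,\eta-1)+(b_j-b_i)\,v(\xi,\eta)-\frac{\la_i-\la_{j+1}}{\ell_\eta}\,u_*,\label{E}\\
\nabla v(\xi,\eta)&\le\kappa\nabla v(\xi,\eta-1)+\frac{(b_j-b_{i-1})\,u_*-(\la_{i-1}-\la_{j+1})\,v_*}{\ell_\eta}.\label{O}
\end{align}
The term with $v_*$ is absent if $\xi=1$ or $\eta=1$. It is enough to satisfy both inequalities on the \emph{grid}
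$$\xi\ge1,\qquad 1\le\eta\le\min(m/2,N),$$
and to satisfy \eqref{O} on the extra row $2\eta=m+1$ if that row meets $\Omega_N$. On the extra row we put $v=0$.

\emph{Step 4: the choice of $u$ and $v$.} For a function $\varphi$ on the grid, let $\Sigma\varphi(\xi,\eta)$ be its sum over $[1,\xi]\times[1,\eta]$. Define
$$d=b_j-b_i,\quad t=a_i-a_{j+1},\quad f=e_j,\quad s=\Sigma d,\quad \bar s=\min(s,1).$$
Then $0<\kappa\le1$, $\kappa$ is nonincreasing in $\xi$, and
\begin{equation}\label{basic}
f\le t\le2\theta d,\qquad\la_i-\la_{j+1}\le2t,\qquad1-\kappa(\xi,\eta)\le3\sum_{\xi'=1}^{\xi}f(\xi',\eta).
\end{equation}

For $\varphi\ge0$ and $A>0$ define $z=Z_A\varphi$ by $z=0$ if $\xi\eta=0$, and
$$z(\xi,\eta)=\min\{A,\ z(\xi-1,\eta)+\kappa\nabla z(\xi,\eta-1)+\varphi(\xi,\eta)\}.$$
By induction,
\begin{equation}\label{Z1}
0\le\nabla z(\xi,\eta)\le\kappa\nabla z(\xi,\eta-1)+\varphi(\xi,\eta),\qquad 0\le z\le\min(A,\Sigma\varphi).
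\end{equation}
If $z(\xi,\eta)<A$, the value $A$ was not reached earlier in that row, and so
$$z(\xi,\eta)\ge\kappa(\xi,\eta)\,z(\xi,\eta-1)+\sum_{\xi'=1}^\xi\varphi(\xi',\eta).$$
With \eqref{basic} this gives, in all cases,
\begin{equation}\label{Z2}
z(\xi,\eta)\ge\min\Bigl\{A,\ z(\xi,\eta-1)+\sum_{\xi'=1}^{\xi}(\varphi-3Af)(\xi',\eta)\Bigr\}.
\end{equation}

Let $M=150$ and $\psi=1-(16+6M)\theta\ge\frac12$. Put
$$\varphi=\begin{cases}(1-10\theta)d&\text{if }s(\xi-1,\eta-1)\le1,\\ 6\theta d&\text{otherwise,}\end{cases}
\qquad\tau=\psi d\bar s-2(1+9\theta)t.$$
Write $\tau=\tau^+-\tau^-$ for the positive and negative parts, and note that $\tau^-\le3t\le6\theta d$. We take
\begin{equation}
v=Z_1\varphi,\qquad u=1-\Sigma\tau^-+Z_M\tau^+.
\end{equation}
The following estimates are proved in Section 3.

\begin{lemma}
\textup{(a)} $\Sigma\tau^-\le M$ on the grid.

\textup{(b)} The sum of $\tau-3Mf$ over any rectangle $[1,X]\times[\eta_0+1,\eta_1]$ in the grid is at least $10\theta-1$.
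\end{lemma}

\emph{Step 5: verification.} We claim that
\begin{equation}\label{bounds}
(1-16\theta)\bar s\le v\le1,\qquad\max(10\theta,\,1-6\theta s)\le u\le1+M\bar s.
\end{equation}

Call a point \emph{early} if $s(\xi-1,\eta-1)\le1$. The sum of $d$ over the early points of $[1,\xi]\times[1,\eta]$ is at least $\bar s(\xi,\eta)$. This is clear if all these points are early. Otherwise take a minimal point $(\xi',\eta')$ that is not early, and sum over $[1,\xi'-1]\times[1,\eta'-1]$. Now $\varphi-3f\ge0$ everywhere, and $\varphi-3f\ge(1-16\theta)d$ at early points. So \eqref{Z2} gives the lower bound for $v$, and \eqref{Z1} gives the upper bound.

For $u$, we have $\Sigma\tau^-\le6\theta s$ and $Z_M\tau^+\le\min(M,s\bar s)\le M\bar s$. It remains to show that $u\ge10\theta$. By iterating \eqref{Z2}, one of two things happens at $(\xi,\eta)$.
\begin{itemize}
\item $Z_M\tau^+\ge\Sigma(\tau^+-3Mf)$. Then $u\ge10\theta$ by part (b) of the Lemma.
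\item $Z_M\tau^+$ is at least $M$ plus the sum of $\tau^+-3Mf$ over some, possibly empty, rectangle $[1,\xi]\times[\eta_0+1,\eta]$. Then $u\ge10\theta$ by parts (a) and (b).
\end{itemize}
This proves \eqref{bounds}.

By \eqref{gap}, $\la_{i-1}-\la_{j+1}\le4\theta(b_j-b_{i-1})$ for $i\ge2$. So the last term of \eqref{O} is at least $(b_j-b_{i-1})(u_*-4\theta)$. By \eqref{bounds} this is non-negative, and on the grid it is at least $\varphi$. Hence \eqref{O} follows from \eqref{Z1}, also on the extra row.

By \eqref{basic} and \eqref{bounds}, the last two terms of \eqref{E} total at least
$$(1-16\theta)d\bar s-2(1+9\theta)t-6\theta Md\bar s=\tau.$$
The function $u_0=1-\Sigma\tau^-$ has $\nabla u_0\le0$, so
$$\nabla u_0(\xi,\eta)=\nabla u_0(\xi,\eta-1)-\tau^-\le\kappa\nabla u_0(\xi,\eta-1)-\tau^-.$$
Adding \eqref{Z1} for $Z_M\tau^+$ proves \eqref{E}. Finally $F\ge0$ by \eqref{bounds}, and $F(P,P+H)=\ell_1v(1,1)\le a_1$, as Step 2 requires.
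\end{proof}

\begin{corollary}
Suppose that \eqref{cond} holds.

\textup{(a)} If $C_n=\sqrt{\log N}+K$, then $c_{km}^n\ge0$ whenever $\min(k,m,n)\le N$.

\textup{(b)} For each $\epsilon>0$ there is a $K_\epsilon$ such that, if $C_n=K_\epsilon+(1+\epsilon)\sqrt{\log n}$, then all $c_{km}^n\ge0$.
\end{corollary}

\begin{proof}
Permute the indices so that $k$ is the smallest, and take $\theta=1/C_1$. In (a), $(1-K\theta)C_n^2=C_n\sqrt{\log N}\ge\log N$. In (b), take $N=\infty$ and choose $K_\epsilon$ with $(1-K/K_\epsilon)(1+\epsilon)^2\ge1$.
\end{proof}

For example, (b) applies to $a_n=1/n$ and $b_n=-A(n+1)^{-3/4}$ when $A$ is large. The conditions of \cite{A} and \cite{S1} fail here, since they keep $\la_n$ away from $0$. The condition of Corollary 1, and so the chain sequence condition of \cite{MlS}, fails at $i=j-1$ for large $j$.

We now show that Corollary 2 is sharp.

\begin{theorem}
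There is an absolute constant $K$ with the following property. If $C>0$ and $\log N\ge C^2+K$, then some recurrence satisfies \eqref{cond} with $C_n=C$, has $a_n$ constant for $n\ge2N$, and has $c_{kk}^k<0$ for some $k\le N$.
\end{theorem}

\begin{proof}
Increasing $C$ strengthens \eqref{cond}. So, by enlarging $K$, we may assume that $\theta=1/C$ is small. Let $X=\lfloor N/2\rfloor$ and $k=2X$. Put
$$b_j=\theta\bigl(h^{-2}-(X+1)^{-2}\bigr),\qquad h=3X+1-j,\qquad 2X\le j\le3X.$$
Let $b_j=0$ for $j<2X$, and let $a_j=1-\theta b_{j-1}$ for $j\le3X$. Keep both sequences constant for $j\ge3X$. For $n<3X$, convexity gives $C(a_n-a_{n+1})=\Delta_n\le\Delta_{n+1}$. So \eqref{cond} holds.

Take $p'=p$ and $\gamma_j=1$, so that $c_{kk}^k=G((0,k),(k,k))$. Note that $b_i=0$ and $\la_i=1$ for $i\le k$. Write $T=T_0+V$, where $T_0$ gives $U,D,H,H_2$ the weights $1,1,0,-1$. Thus $V$ gives an $H$ edge at height $j$ the weight $b_j$, and a $D$ edge from height $j$ the weight $\la_j-1$. For the edges that occur, these weights vanish unless $1\le h\le X$. Their absolute values are at most $\theta h^{-2}$ and $2\theta^2h^{-2}$.

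Since $I-T_0$ factors into a $U$-difference and a $D$-difference, $(I-T_0)^{-1}(P,Q)$ is $1$ if $Q-P\in\mathbb NU+\mathbb ND$, and is $0$ otherwise. So $c_{kk}^k$ is a sum over chains of $V$-edges whose gaps, including the first and the last, lie in $\mathbb NU+\mathbb ND$. The number of $H$ edges in a chain is even. Write the points as $(0,k)+\xi U+\eta D$ with $\xi,\eta\in\frac12\mathbb Z\cap[0,X]$. Then $h=X+1-\xi+\eta$.

The empty chain contributes $1$. For each $h\le X$ there are $h$ chains that consist of one $D$ edge. Together they contribute
$$-\sum_{h=1}^Xh\,(2\theta b_{j-1}-\theta^2b_{j-1}^2)=-2\theta^2\log X+O(\theta^2).$$

Next consider chains of two $H$ edges. Let the first edge start at $(\xi'-1,\eta'-1)$ and the second end at $(\xi,\eta)$. These chains correspond to the pairs $(\xi',\eta')\le(\xi,\eta)$ of integer points in $[1,X]^2$. Apply the identity \eqref{pairs} below, in which the level is $r=h-1$ and $\hat\beta(r)\le\theta/r$. It shows that these chains contribute at most $\theta^2(1+\log X)$.

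Every other chain has $r\ge2$ edges and carries a factor $\theta^{\max(r,4)}$. Label the starting point of an edge by the positive integers $x=2(X-\xi)+1$ and $y=2\eta+1$, so that $x+y=2h$. Along a chain, $x$ does not increase and $y$ does not decrease. For $\phi(x,y)=1+\sqrt{x/y}$ we have
$$\sum_{x'\le x,\ y'\ge y}\frac{\phi(x',y')}{(x'+y')^2}\le\sum_{x'\le x,\ y'\ge y}\frac{2}{x'^{1/2}\,y'^{3/2}}\le12\,\phi(x,y),$$
and
$$\sum_{x+y\le2X}\frac{\phi(x,y)}{(x+y)^2}\le3\log2X.$$
Each starting point has two edges, and each weight is at most $8(x+y)^{-2}$ times its power of $\theta$. So the remaining chains contribute at most
$$\sum_{r\ge2}16^r\,\theta^{\max(r,4)}\cdot3\cdot12^{r-1}\log2X=O(\theta^4\log X).$$

Altogether
$$c_{kk}^k\le1-\theta^2\log X+O(\theta^2+\theta^4\log X).$$
This is negative once $\log X$ exceeds $C^2$ by a large enough absolute constant.
\end{proof}

\begin{corollary}
For any $A>0$ and $0<\epsilon<1$, condition \eqref{cond} with $C_n=A+(1-\epsilon)\sqrt{\log n}$ does not imply $c_{km}^n\ge0$. In particular, no constant $C_n$ does.
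\end{corollary}

\begin{proof}
Apply Theorem 3 with $N$ large and $C=C_{2N}$.
\end{proof}

\section{The estimates}

We first count ordered pairs. For a function $\delta\ge0$ on $\mathcal R=[1,X]\times[1,Y]$, with the coordinatewise order, put
$$I_1=\sum_A\delta(A),\qquad I_2=\sum_{A\le B}\delta(A)\delta(B).$$
Call $X-\xi+\eta$ the \emph{level} of $(\xi,\eta)$. For $r,r'\le\min(X,Y)$, level $r$ has $r$ points. The number of pairs $A\le B$ with levels $r$ and $r'$ is $1+2+\dots+\min(r,r')$. Suppose that $\delta$ is a function $\beta(r)$ of the level which vanishes for $r>\min(X,Y)$. With $\hat\beta(r)=\sum_{r'\ge r}\beta(r')$, we get
\begin{equation}\label{pairs}
I_1=\sum_{r\ge1}\hat\beta(r),\qquad I_2=\sum_{r\ge1}r\,\hat\beta(r)^2.
\end{equation}

Suppose further that $\delta$ is a non-negative combination of the indicators of the triangles $\{\text{level}\le h\}$, where $h_0\le h\le h_1\le\min(X,Y)$. Then $\hat\beta(r)\ge\hat\beta(1)(h_0+1-r)/h_0$ for $r\le h_0$. Hence
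$$12\sum_{r\le h_0}r\hat\beta(r)^2\ge h_0^2\,\hat\beta(1)^2\ge\Bigl(\sum_{r\le h_0}\hat\beta(r)\Bigr)^2.$$
Since $\sum_{h_0<r\le h_1}1/r\le\log(h_1/h_0)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
I_1^2\le\bigl(12+\log(h_1/h_0)\bigr)I_2.
\end{equation}

\begin{proof}[Proof of part \textup{(a)} of the Lemma]
Let $J$ be the largest integer with $0\le J\le\min(m/2,N)$ and $s(J,J)<1$. The square $[1,J]^2$ contributes at most $6\theta$ to the sum of $\tau^-$. If $\xi,\eta>J$, then $\bar s=1$ and $\tau\ge0$.

Every other point lies on a half-row $\{(\xi,r):\xi>J\}$ or a half-column $\{(r,\eta):\eta>J\}$, with $1\le r\le J$. At such a point $i>J$, so $t\le2d/C_J$ by \eqref{gap}. Thus $\tau^-\le6d/C_J$, and $\tau^->0$ only if $s<12/C_J$.

Because $b_n$ is nondecreasing, we have $d(\xi,r)\le d(\xi,r')$ and $d(r,\eta)\le d(r',\eta-r)$ for $1\le r'\le r<\eta$. So, on each of these half-lines, $s$ is at least $r$ times the partial sum of $d$ along the half-line. The half-line therefore contributes at most $72/(rC_J^2)$. By \eqref{Cn}, all the half-lines together contribute at most $144(1+\log J)/C_J^2\le145$. The total is less than $M$.
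\end{proof}

\begin{proof}[Proof of part \textup{(b)} of the Lemma]
We shall use only \eqref{Cn}, \eqref{gap} and $e_n\ge0$. Shift all indices by $\eta_0$ and replace $m$ by $m-2\eta_0$. This discards the first $\eta_0$ rows, which can only decrease $s$. So we may assume that the rectangle is $\mathcal R=[1,X]\times[1,Y]$, with $2Y\le m$ and $Y\le N$. All $O$-constants below are absolute and do not depend on $K$.

For $l\ge1$ put $h=m+X-l$, and let
$$S_l=\{(\xi,\eta)\in\mathcal R:i\le l\le j\}=\{(\xi,\eta)\in\mathcal R:\xi+\eta\le l+1,\ \text{level}\le h\}.$$
This set is empty if $h\le0$. Let $\chi_l$ be $1$ where $i<l<j$, be $\frac12$ where $l=i$ or $l=j$, and be $0$ elsewhere. By \eqref{gap}, $d\ge\sum_lC_le_l\chi_l$. Also
$$\sum_{\mathcal R}(\tau-3Mf)=\psi\sum_{\mathcal R}d\bar s-\sum_le_l\,\omega_l,$$
where
$$\omega_l=2(1+9\theta)|S_l|+3M\,\bigl|\{(\xi,\eta)\in\mathcal R:j=l\}\bigr|.$$

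We divide the indices $l$ with $h\ge1$ into classes. For each class we choose numbers $\Gamma,\vartheta,B$, and sets $R_l$ for the indices $l$ in the class. Writing $\delta=\Gamma\sum e_l1_{R_l}$ for the sum over the class, we require
\begin{equation}\label{class}
\Gamma1_{R_l}\le C_l\chi_l,\qquad\omega_l\le2\vartheta\Gamma|R_l|,\qquad I_1^2\le BI_2,\qquad2\vartheta B\le\psi.
\end{equation}
Then $d\bar s$ is at least the sum over the classes of $\delta\min(\Sigma\delta,1)$. Moreover $\min(\Sigma\delta,1)\ge\Sigma\delta/\max(1,I_1)$. So a class contributes at least
$$\frac{\psi I_1^2}{B\max(1,I_1)}-2\vartheta I_1\ge-\frac{\vartheta^2B}{\psi}.$$
Call $\vartheta^2B/\psi$ the \emph{loss} of the class. We must show that the total loss is at most $1-10\theta$.

In the first three classes $R_l$ is a rectangle inside $S_l$, with $|R_l|\ge|S_l|/4$.
\begin{enumerate}
\item $l\le Y$. Here $S_l=\{\xi+\eta\le l+1\}\cap\mathcal R$. Take
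$$R_l=[1,\min(X,\lceil l/2\rceil)]\times[1,\lceil l/2\rceil].$$
\item $l>Y$ and $h>Y$. The rows of $S_l$ are nested intervals, and row $\eta$ has length
$$\min(X,\ l+1-\eta,\ h+1-\eta,\ m+2-2\eta).$$
This function is concave in $\eta$ and non-negative at $\eta=Y+1$. So row $\lceil Y/2\rceil$ is at least half as long as row $1$. Let $R_l$ be the product of that interval with $[1,\lceil Y/2\rceil]$.
\item $X<h\le Y$. Here $l\ge X+Y$, so $S_l=\{\text{level}\le h\}$. Take
$$R_l=[\lfloor X/2\rfloor+1,X]\times[1,\lceil h/2\rceil].$$
\end{enumerate}
Two rectangles of the same class either are nested with the same lower left corner, or have the same set of rows. In both cases, independent uniform points $A,A'$ of the two rectangles satisfy $\Pr(A\le A')+\Pr(A'\le A)\ge\frac14$. So \eqref{class} holds with $\Gamma=1/(2\theta)$, $\vartheta=O(\theta)$ and $B=8$. These three classes lose $O(\theta^2)$.

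The remaining indices have $1\le h\le\min(X,Y)$. Then $l\ge X+Y$, so $i<l$ throughout $\mathcal R$ and $C_l\ge C_Y$. The set $S_l$ is the triangle $\{\text{level}\le h\}$, and $j=l$ exactly on level $h$.

The indices with $h\le1/\theta$ form one class, with $R_l=S_l$, $\Gamma=1/(2\theta)$ and $\vartheta=O(\theta)$. By \eqref{CS} we may take $B=12+\log(1/\theta)$. The loss is $O(\theta)$.

For $h>1/\theta$ take $R_l=\{\text{level}\le h-1\}$ and $\Gamma=C_Y$. Here $|R_l|=h(h-1)/2$ and $\omega_l=(1+9\theta)h(h+1)+3Mh$. So we may take $\vartheta=(1+O(\theta))/C_Y$. Divide these indices into classes according to the value of $\lfloor4\theta\log(h-1)\rfloor$. There are at most $1+4\theta\log Y$ such classes. By \eqref{CS} each allows $B=12+1/(4\theta)$, and then $2\vartheta B\le\frac12+O(\theta)\le\psi$. By \eqref{Cn}, their total loss is at most
$$\frac{1+O(\theta)}{C_Y^2}\,(1+4\theta\log Y)\Bigl(12+\frac1{4\theta}\Bigr)\le(1+O(\theta))\frac{\log Y}{C_Y^2}+O(\theta)\le1-K\theta+O(\theta).$$

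The loss of all the classes together is therefore at most $1-K\theta+O(\theta)$. For $K$ large this is at most $1-10\theta$.
\end{proof}

\begin{thebibliography}{11}

\bibitem{A} R. Askey, \emph{Linearization of the product of orthogonal polynomials}, Problems in Analysis, Princeton Univ. Press, 1970, 131--138.

\bibitem{AG} R. Askey and G. Gasper, \emph{Positive Jacobi polynomial sums II}, Amer. J. Math. 98 (1976), 709--737.

\bibitem{MS} A. de M\'edicis and D. Stanton, \emph{Combinatorial orthogonal expansions}, Proc. Amer. Math. Soc. 124 (1996), 469--473.

\bibitem{G} G. Gasper, \emph{Linearization of the product of Jacobi polynomials II}, Canad. J. Math. 22 (1970), 582--593.

\bibitem{MlS} W. M\l otkowski and R. Szwarc, \emph{Nonnegative linearization for polynomials orthogonal with respect to discrete measures}, Constr. Approx. 17 (2001), 413--429.

\bibitem{P} L. P. Polzer, \emph{A log-concavity criterion for finite nonnegative linearization}, arXiv:2611.01561.

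\bibitem{S1} R. Szwarc, \emph{Orthogonal polynomials and a discrete boundary value problem I, II}, SIAM J. Math. Anal. 23 (1992), 959--964, 965--969.

\bibitem{S2} R. Szwarc, \emph{A necessary and sufficient condition for nonnegative product linearization of orthogonal polynomials}, Constr. Approx. 19 (2003), 565--573.

\bibitem{S3} R. Szwarc, \emph{Strong nonnegative linearization of orthogonal polynomials}, Theory and Applications of Special Functions, Dev. Math. 13, Springer, 2005, 461--477.

\bibitem{V} G. Viennot, \emph{Une th\'eorie combinatoire des polyn\^omes orthogonaux g\'en\'eraux}, lecture notes, Universit\'e du Qu\'ebec \`a Montr\'eal, 1983.

\bibitem{W} L. Weinstein, \emph{The Bieberbach conjecture}, Internat. Math. Res. Notices 1991, no. 5, 61--64.

\end{thebibliography}

\end{document}
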